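\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the criterion for pretty good state transfer in discrete-time quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Zhan characterized pretty good state transfer in a class of coined quantum walks by strong cospectrality relative to a Hermitian adjacency matrix, together with a condition on the integer relations among the arccosines of its eigenvalues. We give a short, self-contained proof of their theorem, which needs neither the eigenspaces of the walk nor an appeal to Kronecker's approximation theorem. The main step, based on a device of Bohr, is to observe that their condition prevents cancellation in the powers of the transition amplitude. The proof allows arbitrary complex weights and arbitrary phases.
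\end{abstract}

\section{Introduction}

One use of a quantum walk is to carry a state from one vertex of a graph to another. Exact delivery seldom happens, so one often asks only that the error can be made as small as one likes. This property is known as pretty good state transfer. In continuous time, it is usually decided by combining strong cospectrality with Kronecker's approximation theorem \cite{Godsil,Banchi}.

The discrete-time criterion is due to Chan and Zhan \cite[Theorem 6.2]{CZ}. Their proof starts from a known description of the eigenspaces of a product of two reflections. It computes the eigenprojections of the walk, obtains strong cospectrality from a chain of inequalities, and passes this property to a Hermitian adjacency matrix $H$. It then invokes Kronecker's theorem, and eliminates an unknown phase by an argument on subgroups of $\ints$. Two shorter treatments have appeared since. Zhan \cite[Theorem 3.6]{Zhan} recast the criterion as a parity condition, quoting Kronecker's theorem and taking the eigenprojections and the necessity of strong cospectrality from \cite{CZ}. For the Grover coin, Bhakta and Bhattacharjya \cite[Section 3.1]{BB} replaced the eigenprojections by the Chebyshev identity of Kubota and Segawa \cite{KS}, while keeping the chain of inequalities and the appeal to Kronecker's theorem.

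In this paper, we prove the criterion from scratch, in both the original form and Zhan's form (Theorem \ref{thm:main}). The proof uses two short lemmas. The first is the Chebyshev identity, from which necessity follows by taking a limit. The second gives sufficiency. The transition amplitude $f(t)$ is a sum of $d$ exponentials, so $f(t)^n$ is a sum of at most $(n+1)^d$ exponentials. The condition of Chan and Zhan says that terms of $f(t)^n$ with equal frequencies have equal phases. Hence nothing cancels, some coefficient has modulus at least $(n+1)^{-d}$, and taking $n$-th roots gives $\sup\abs{f}=1$.

Counting the terms in a high power is Bohr's method for proving Kronecker's theorem \cite{Bohr}, \cite[Section 23.9]{HW}, and we claim no novelty for it. The saving comes from applying it to the amplitude itself. There is then no system of Diophantine inequalities to set up, no phase to eliminate, and no separate treatment of the eigenvalues $\pm1$. Our tools are the spectral theorem, the multinomial theorem, geometric series and convergent subsequences.

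\section{The walk and its Hermitian matrix}

We use the model of \cite{CZ}. Let $X$ be a connected graph with at least two vertices. Give each arc $(a,b)$ a nonzero complex weight $w_{ab}$, so that $\sum_{b\sim a}\abs{w_{ab}}^2=1$ for each vertex $a$. Put $w_{ab}=0$ for non-adjacent pairs, and write $W=(w_{ab})$. Let $N$ be the vertex-by-arc matrix whose column $(a,b)$ is $w_{ab}e_a$. Its rows are unit vectors with disjoint supports, so $NN^*=I$. Let $R$ be the permutation matrix that reverses arcs. The \textsl{quantum walk with respect to $(X,W)$} has the unitary transition matrix
\[U=R(2N^*N-I),\]
a product of two Hermitian involutions. The state attached to a vertex $a$ is the unit vector $N^*e_a$.

The \textsl{Hermitian adjacency matrix} of the walk is
\[H=NRN^*.\]
Its $ab$-entry is $w_{ab}\overline{w_{ba}}$, so it is the entrywise product $W\circ W^*$. Since $N^*$ is an isometry and $R$ is unitary, the eigenvalues of $H$ lie in $[-1,1]$. We write its spectral decomposition as $H=\sum_\lambda\lambda E_\lambda$, and set
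\[\theta_\lambda=\arccos\lambda.\]

The following identity is due to Kubota and Segawa \cite[Lemma 3.1]{KS} for the Grover coin; see \cite{GS} and \cite[Corollary 3.2]{Zhan} for more general walks.

\begin{lemma}\label{lem:cos}
For every integer $t$,
\[NU^tN^*=\sum_\lambda\cos(t\theta_\lambda)E_\lambda.\]
\end{lemma}
\begin{proof}
We have $UN^*=RN^*$ and $U^{-1}N^*=(2N^*N-I)RN^*=2N^*H-RN^*$. Adding these and multiplying on the left by $NU^t$, we see that $M_t=NU^tN^*$ satisfies
\[M_{t+1}+M_{t-1}=2M_tH,\qquad M_0=I,\qquad M_1=H.\]
These equations determine $M_t$ for all $t\in\ints$. The right side of the lemma also satisfies them, since $\cos((t+1)\theta)+\cos((t-1)\theta)=2\cos(t\theta)\cos\theta$.
\end{proof}

\section{Powers of the amplitude in a generic quantum walk}

In this section $U$ is any unitary matrix, and a \textsl{state} is a unit vector. There is \textsl{pretty good state transfer} from a state $x$ to a state $y$ if
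\[U^{t_j}x\to\gamma y\]
for some sequence of integers $t_j$ and some unimodular $\gamma\in\cx$. In that case $U^{-t_j}y\to\overline{\gamma}x$, so we may also speak of transfer \textsl{between} $x$ and $y$.

For $\mu\in\cx^d$ with unimodular entries and $\ell\in\ints^d$, we abbreviate $\prod_r\mu_r^{\ell_r}$ to $\mu^\ell$.

\begin{lemma}\label{lem:power}
Let $x$ and $y$ be states whose amplitude $f(t)=y^*U^tx$ has the form
\[f(t)=\sum_{r=1}^d p_r\mu_re^{it\theta_r},\]
where the $p_r$ are nonnegative with sum $1$, the $\mu_r$ are unimodular, and the real numbers $\theta_r$ need not be distinct. Suppose that for all $\ell\in\ints^d$,
\begin{equation}\label{eqn:rel}
\sum_r\ell_r\theta_r\equiv0\pmod{2\pi}\quad\text{and}\quad\sum_r\ell_r=0
\quad\Longrightarrow\quad\mu^\ell=1.
\end{equation}
Then there is pretty good state transfer from $x$ to $y$, and the times may be chosen positive.
\end{lemma}
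\begin{proof}
Let $S=\sup_{t\ge1}\abs{f(t)}$, so $S\le1$, and put $z_r=e^{i\theta_r}$. For $n\ge1$, the multinomial theorem gives
\[f(t)^n=\sum_k P_k\,\mu^k\,(z^k)^t,\qquad P_k=n!\prod_r\frac{p_r^{k_r}}{k_r!},\]
where $k$ runs over the vectors in $\{0,\ldots,n\}^d$ with sum $n$. The $P_k$ are nonnegative with sum $1$. If $z^k=z^{k'}$, then \eqref{eqn:rel} applied to $k-k'$ gives $\mu^k=\mu^{k'}$. So no cancellation occurs when we collect the terms with equal $z^k$, and
\[f(t)^n=\sum_u c_uu^t,\qquad\sum_u\abs{c_u}=1,\]
where $u$ runs over at most $(n+1)^d$ distinct unimodular numbers. For unimodular $v\ne1$ the geometric sums $\sum_{t=1}^Tv^t$ are bounded, and so
\[c_u=\lim_{T\to\infty}\frac1T\sum_{t=1}^Tf(t)^nu^{-t}.\]
Thus $\abs{c_u}\le S^n$ for each $u$, whence
\[1\le(n+1)^dS^n.\]
As this holds for all $n$, we have $S=1$. Hence there are positive integers $t_j$ for which $f(t_j)$ converges to a unimodular $\gamma$, and then
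\[\norm{U^{t_j}x-\gamma y}^2=2-2\,\mathrm{Re}\big(\overline{\gamma}f(t_j)\big)\to0.\qedhere\]
\end{proof}

The lemma immediately gives the criterion for a generic walk, which we record although the later sections do not depend on it. When the $\mu_r$ are $m$-th roots of unity, this is \cite[Theorem 5.2]{CZ}. The limit argument for necessity follows \cite[Lemma 13.1]{Godsil}.

\begin{theorem}\label{thm:generic}
Let $U=\sum_re^{i\theta_r}F_r$ be the spectral decomposition of $U$, let $x$ and $y$ be states, and let $\Theta_x=\{r:F_rx\ne0\}$. There is pretty good state transfer from $x$ to $y$ if and only if there are unimodular numbers $\mu_r$, for $r\in\Theta_x$, that satisfy $F_rx=\mu_rF_ry$ and \eqref{eqn:rel}.
\end{theorem}
\begin{proof}
Given such $\mu_r$, we have $y^*U^tx=\sum_{r\in\Theta_x}\norm{F_rx}^2\mu_re^{it\theta_r}$, and Lemma \ref{lem:power} applies. Conversely, if $U^{t_j}x\to\gamma y$, then $e^{it_j\theta_r}F_rx\to\gamma F_ry$. So for $r\in\Theta_x$ the limit $\mu_r=\lim_j\gamma e^{-it_j\theta_r}$ exists, and $F_rx=\mu_rF_ry$. Property \eqref{eqn:rel} holds for the numbers $\gamma e^{-it_j\theta_r}$ for each $j$, and hence for their limits.
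\end{proof}

\section{Pretty good state transfer between vertices}

We return to the walk with respect to $(X,W)$. The \textsl{eigenvalue support} of a vertex $a$ is $\Lambda_a=\{\lambda:E_\lambda e_a\ne0\}$. The numbers $p_\lambda=\norm{E_\lambda e_a}^2$, for $\lambda\in\Lambda_a$, are positive with sum $1$. Vertices $a$ and $b$ are \textsl{strongly cospectral} if there are unimodular \textsl{phases} $\alpha_\lambda$ such that
\[E_\lambda e_a=\alpha_\lambda E_\lambda e_b,\qquad\lambda\in\Lambda_a.\]
The phases are then unique, and
\begin{equation}\label{eqn:entry}
e_b^*E_\lambda e_a=(E_\lambda e_b)^*E_\lambda e_a=\alpha_\lambda p_\lambda.
\end{equation}

Here is the main theorem. Condition (ii) is Zhan's, and condition (iii) is that of Chan and Zhan with no restriction on the phases.

\begin{theorem}\label{thm:main}
For vertices $a$ and $b$, the following are equivalent. All sums and products in \textup{(ii)} and \textup{(iii)} are over $\lambda\in\Lambda_a$.
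\begin{enumerate}[(i)]
\item There is pretty good state transfer between $N^*e_a$ and $N^*e_b$.
\item The vertices are strongly cospectral, with phases $\alpha_\lambda=\gamma s_\lambda$ for some unimodular $\gamma$ and signs $s_\lambda=\pm1$ such that, for all integers $k_\lambda$,
\[\sum k_\lambda\theta_\lambda\equiv0\pmod{2\pi}\quad\Longrightarrow\quad\prod s_\lambda^{k_\lambda}=1.\]
\item The vertices are strongly cospectral, and for all integers $\ell_\lambda$ and $\ell'_\lambda$ with
\[\sum(\ell_\lambda-\ell'_\lambda)\theta_\lambda\equiv0\pmod{2\pi},\qquad\sum(\ell_\lambda+\ell'_\lambda)=0,\]
their phases satisfy $\prod\alpha_\lambda^{\ell_\lambda+\ell'_\lambda}=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Suppose $U^{t_j}N^*e_a\to\gamma N^*e_b$. Passing to a subsequence, we may assume that $\cos(t_j\theta_\lambda)\to s_\lambda\in[-1,1]$ for every eigenvalue $\lambda$. Multiplying by $E_\lambda N$ and using Lemma \ref{lem:cos}, we get
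\[s_\lambda E_\lambda e_a=\gamma E_\lambda e_b.\]
Summing the squared norms over all eigenvalues gives $\sum_{\lambda\in\Lambda_a}s_\lambda^2p_\lambda=1$. So for $\lambda\in\Lambda_a$ we have $s_\lambda=\pm1$, and therefore $E_\lambda e_a=\gamma s_\lambda E_\lambda e_b$ and $e^{it_j\theta_\lambda}\to s_\lambda$. If $\sum k_\lambda\theta_\lambda\equiv0\pmod{2\pi}$, then
\[\prod s_\lambda^{k_\lambda}=\lim_j e^{it_j\sum k_\lambda\theta_\lambda}=1.\]

(ii) $\Rightarrow$ (iii). For integers as in (iii), the powers of $\gamma$ cancel, and
\[\prod\alpha_\lambda^{\ell_\lambda+\ell'_\lambda}=\prod s_\lambda^{\ell_\lambda+\ell'_\lambda}=\prod s_\lambda^{\ell_\lambda-\ell'_\lambda}=1.\]

(iii) $\Rightarrow$ (i). By Lemma \ref{lem:cos} and \eqref{eqn:entry},
\[(N^*e_b)^*U^t(N^*e_a)=\sum_{\lambda\in\Lambda_a}\Big(\frac{p_\lambda}{2}\alpha_\lambda e^{it\theta_\lambda}+\frac{p_\lambda}{2}\alpha_\lambda e^{-it\theta_\lambda}\Big).\]
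For these $2\abs{\Lambda_a}$ terms, hypothesis \eqref{eqn:rel} is exactly the condition in (iii). Apply Lemma \ref{lem:power}.
\end{proof}

The use of norms to force $s_\lambda=\pm1$ is a limiting form of the argument for perfect state transfer in \cite[Theorem 3.3]{KS}.

\section{$m$-strongly cospectral vertices}

It remains to write Theorem \ref{thm:main} in the notation of \cite{CZ}. Strongly cospectral vertices are \textsl{$m$-strongly cospectral} if their phases are $m$-th roots of unity, at least one of which is primitive. In this case we write $\alpha_\lambda=e^{2\pi i\sigma_\lambda/m}$ with $\sigma_\lambda\in\ints_m$, and put
\[\Lambda_{ab}^k=\{\lambda\in\Lambda_a:\sigma_\lambda=k\},\qquad\Lambda^\circ=\Lambda_a\setminus\{1,-1\}.\]
For $\lambda=\pm1$, let $\beta_\lambda=1$ if $\lambda\in\Lambda_a$, and let $\beta_\lambda=\sigma_\lambda=0$ otherwise. The next two statements are Theorems 6.2 and 6.3 of \cite{CZ}.

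\begin{corollary}\label{cor:char}
Let $a$ and $b$ be $m$-strongly cospectral. There is pretty good state transfer between $N^*e_a$ and $N^*e_b$ if and only if all integers $\ell_1$, $\ell_{-1}$ and $\ell_\lambda,\ell'_\lambda$ $(\lambda\in\Lambda^\circ)$ that satisfy
\begin{align*}
\sum_{\lambda\in\Lambda^\circ}(\ell_\lambda-\ell'_\lambda)\arccos\lambda+\ell_{-1}\beta_{-1}\pi&\equiv0\pmod{2\pi},\\
\sum_{\lambda\in\Lambda^\circ}(\ell_\lambda+\ell'_\lambda)+\ell_1\beta_1+\ell_{-1}\beta_{-1}&=0
\end{align*}
also satisfy
\[\sum_{\lambda\in\Lambda^\circ}\sigma_\lambda(\ell_\lambda+\ell'_\lambda)+\ell_1\beta_1\sigma_1+\ell_{-1}\beta_{-1}\sigma_{-1}\equiv0\pmod m.\]
\end{corollary}
\begin{proof}
For $\lambda=\pm1$ we have $\theta_\lambda\equiv-\theta_\lambda\pmod{2\pi}$. So Theorem \ref{thm:main} (iii) involves $\ell_\lambda$ and $\ell'_\lambda$ only through their sum, which we rename $\ell_\lambda$. The result is the stated condition.
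\end{proof}

\begin{corollary}
Let $a$ and $b$ be distinct and $m$-strongly cospectral. If there is pretty good state transfer between $N^*e_a$ and $N^*e_b$, then $m$ is even and $\Lambda_a=\Lambda_{ab}^k\sqcup\Lambda_{ab}^{k+m/2}$ for some $k\in\ints_m$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} (ii) and \eqref{eqn:entry}, we have $0=e_b^*e_a=\gamma\sum_{\lambda\in\Lambda_a} s_\lambda p_\lambda$, so both signs occur. The set of phases is therefore $\{\gamma,-\gamma\}$. Both are $m$-th roots of unity, so $m$ is even, and we take $k$ with $\gamma=e^{2\pi ik/m}$.
\end{proof}

Whether the phases are roots of unity is only a matter of normalization. Suppose there is pretty good state transfer between $N^*e_a$ and $N^*e_b$, where $a\ne b$, and multiply row $b$ of $W$ by a unimodular $\zeta$. This replaces $N$ by $DN$ and $E_\lambda$ by $DE_\lambda D^*$, where $D$ is the identity matrix with its $bb$-entry changed to $\zeta$. Both $U$ and $N^*e_a$ are unchanged, and $N^*e_b$ is multiplied by $\overline{\zeta}$, so the transfer persists. Since
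\[DE_\lambda D^*e_a=\alpha_\lambda DE_\lambda e_b=\zeta\alpha_\lambda\,DE_\lambda D^*e_b,\]
the new phases are $\pm\zeta\gamma$. Choosing $\zeta=\overline{\gamma}$ makes the vertices $2$-strongly cospectral, while a choice for which $\zeta\gamma$ has infinite order makes them $m$-strongly cospectral for no $m$. Theorem \ref{thm:main} covers both cases.

\section{Future work}

The proof of Lemma \ref{lem:power} suggests two questions.

\begin{enumerate}
\item The average that recovers $c_u$ converges at a rate governed by the distances between the distinct numbers $z^k$. On which families of graphs does this give useful bounds for the time needed to reach a prescribed accuracy?

\item Even when \eqref{eqn:rel} fails, the coefficients of $f(t)^n$ satisfy
\[S^n\le\sum_u\abs{c_u}\le(n+1)^dS^n.\]
Can the cancellation be counted precisely enough to find the best fidelity $S^2$ on natural families of graphs without pretty good state transfer?
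\end{enumerate}

\end{document}
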